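\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,cmll}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\SSS}{\mathbf{S}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\pc}{\mathsf{c}}
\newcommand{\pt}{\mathsf{t}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\ptimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\vtimes}{\mathbin{\overline{\otimes}}}
\newcommand{\ehtimes}{\otimes_{eh}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bangd}{\oc_{\mathrm d}}
\newcommand{\bangr}{\oc_{\mathrm r}}

\begin{document}
\title{Quantum Coherence Spaces in Any Dimension:\\ Exponentials, Recursion and von Neumann (Co)Algebras}
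\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantum Coherence Spaces in Any Dimension}
\institute{}
\maketitle

\begin{abstract}
Li and Zamdzhiev constructed a model of multiplicative additive linear logic in which the morphisms between polarised formulas are exactly the operations of finite-dimensional quantum theory. We extend their result to arbitrary von Neumann algebras and to the whole of classical linear logic. Our model is a complete and cocomplete $*$-autonomous category whose finite-dimensional objects form their model. Every positive formula, exponentials included, denotes the predual of a von Neumann algebra, and the morphisms between such formulas are the quantum channels. The same construction gives two further models. In one, the finite-dimensional higher-order morphisms are completely positive as well. The other describes trace-non-increasing maps, and it has a second exponential which interprets recursive terms and types. We show that, for trace-non-increasing maps, no exponential can both provide fixpoints and take values in preduals.
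\keywords{Linear Logic, von Neumann Algebras, Coherence Spaces, Recursion}
\end{abstract}

\section{Introduction}

Linear Logic (LL) grew out of coherence spaces \cite{girard}. Their probabilistic variant \cite{pcoh} models the whole logic together with general recursion, and a quantum counterpart has long been sought. In Girard's proposal \cite{tract} the morphisms need not be completely positive, as Selinger observed \cite{selinger}. Lindenhovius and Zamdzhiev \cite{lz} used operator spaces to build a model of LL whose negation is the Heisenberg-Schr\"odinger duality, but it too has morphisms between physical systems that are not quantum operations. Li and Zamdzhiev \cite{qcs} then found a category $\QQ$ in which the morphisms between polarised formulas are exactly the quantum operations. Their theorem has three restrictions: the systems are finite-dimensional (f.d.), the logic is the multiplicative additive fragment (MALL), and the operations are total. They leave infinite dimensions and general recursion as open directions.

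We remove all three restrictions. The properties that we ask of a model are the following: (1) it interprets all of classical LL; (2) every von Neumann algebra (vN-algebra) is an object, negative formulas denote vN-algebras, positive formulas denote their preduals, and this remains true in the presence of exponentials; (3) the morphisms between positive formulas are exactly the quantum operations of the Schr\"odinger picture, and dually for the Heisenberg picture; (4) when the operations are allowed to decrease the trace, the exponential supports general recursion. We obtain (1)--(3) in a conservative extension of $\QQ$, and also for trace-non-increasing maps. In the latter model a second exponential gives (4). We prove that a single exponential cannot give both (2) and (4).

Background is collected in \S\ref{sec:background}. In \S\ref{sec:coalg} we extend the definition of a von Neumann coalgebra from \cite{qcs} to any dimension and show that it characterises preduals. In \S\ref{sec:qcs} we define quantum coherence spaces by a polarity on matrices of all sizes, together with a countable completeness condition. Three choices of polarity give three $*$-autonomous categories $\QQ_\pc$, $\QQ_\pt$ and $\QQ_\pp$, and $\QQ$ is the f.d.\ part of the first. In \S\ref{sec:hs} we embed all vN-(co)algebras and prove our main result, Theorem~\ref{thm:main}, which establishes (1)--(3); see Figure~\ref{fig:summary}. We also show that $\QQ$ contains non-positive maps at second order and that $\QQ_\pt$ does not. Recursion is treated in \S\ref{sec:rec}, and related work in \S\ref{sec:discussion}. The proofs are in the appendices.

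\section{Background on Operator Spaces and von Neumann Algebras}
\label{sec:background}

\subsection{Dual Pairs and Matrices}

A \emph{dual pair} $(V,V')$ consists of two complex vector spaces and a nondegenerate bilinear form $\pair{\cdot}{\cdot}$ on $V\times V'$. Each space carries the weak topology induced by the other. The weakly continuous functionals on $V$ are the elements of $V'$, and a linear map $f$ is weakly continuous iff it has a transpose $f^t$. We write $\odot$ for the algebraic tensor product and $U^\#$ for the algebraic dual.

A multilinear map $\varphi\colon V_1\times\dots\times V_r\to W$ acts on matrices $x_i\in M_{n_i}(V_i)$. Applying it to all tuples of entries gives $\varphi(x_1,\dots,x_r)\in M_{n_1\cdots n_r}(W)$. In particular $\pair xy\in M_{nm}$ for $x\in M_n(V)$ and $y\in M_m(V')$. A \emph{compression} of $x\in M_n(V)$ is an element $\xi^*x\xi\in V$ with $\xi\in\C^n$ a unit vector. By polarisation, each entry of $x$ is a linear combination of compressions.

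\subsection{von Neumann Algebras}

We follow \cite{er,blm} for operator spaces and \cite{takesaki} for vN-algebras, and we allow the zero algebra. We write $\ptimes$ and $\otimes_h$ for the projective and Haagerup tensors of operator spaces, $\vtimes$ for the spatial tensor of vN-algebras, and $[0,1]_A$ for $\{a\in A\mid 0\le a\le1\}$. The abbreviations CP, CPU and CPSU stand for completely positive, CP unital, and CP subunital ($f(1)\le1$). The following facts are standard.
\begin{enumerate}
\item[(B1)] A C*-algebra $A$ that is the dual of a Banach space is a vN-algebra, and that Banach space is the space $A_*$ of normal functionals \cite[III.3]{takesaki}. The normal states span $A_*$, and $A=(A_*)^*$ as operator spaces.
\item[(B2)] In $A_*$, and in particular in $\ell^1$, a series whose finite subsums are bounded in norm converges in norm. This follows from weak sequential completeness \cite[Cor.~III.5.2]{takesaki} and the Orlicz--Pettis theorem \cite[Ch.~IV]{diestel}.
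\item[(B3)] If $A\subseteq B(K)$ is represented with infinite multiplicity, every normal functional has the form $\omega_{\xi,\eta}(a)=(a\xi\,|\,\eta)$ \cite[II.2]{takesaki}. For $A\subseteq B(K)$ and $B\subseteq B(L)$, the operators commuting with $A'\otimes1$ and $1\otimes B'$ are those in $A\vtimes B$ \cite[Thm.~IV.5.9]{takesaki}.
\item[(B4)] $(A\vtimes B)_*=A_*\ptimes B_*$ \cite[Thm.~7.2.4]{er}. Normal complete contractions and normal CPSU maps are both closed under $\vtimes$.
\item[(B5)] A unital map between C*-algebras is CP iff it is completely contractive \cite[Cor.~5.1.2]{er}.
\end{enumerate}

\subsection{Models of Linear Logic}

An \emph{exponential} on a symmetric monoidal closed category is the comonad $\oc=LN$ of an adjunction $L\dashv N$, where $L$ is a strong symmetric monoidal functor from a cartesian closed category \cite{benton}. A $*$-autonomous category with finite products and an exponential is a model of classical LL, and the Kleisli category of $\oc$ is then cartesian closed \cite{mellies}. Each $\oc X$ is a commutative comonoid. Each $x\colon\one\to X$ has a \emph{promotion} $x^\oc\colon\one\to\oc X$, which is a comonoid morphism whose composite with the dereliction $\oc X\to X$ is $x$.

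\section{von Neumann Coalgebras in Any Dimension}
\label{sec:coalg}

In \cite{qcs}, a f.d.\ vN-coalgebra is an involutive comonoid for $\otimes_h$ that satisfies a dual C*-identity. In general one needs the \emph{extended Haagerup tensor} $X\ehtimes Y$. This is the subspace of $(X^*\otimes_hY^*)^*$ consisting of the separately weak* continuous forms. It is a monoidal product on operator spaces, its iterates consist of multilinear forms on the duals, and it equals $\otimes_h$ in finite dimensions \cite[\S5]{er-hopf}.

\begin{definition}
\label{def:coalg}
A \emph{vN-coalgebra} is an operator space $C$ with complete contractions $\delta\colon C\to C\ehtimes C$ and $\varepsilon\colon C\to\C$ that make it a comonoid, and a conjugate-linear map $j\colon C\to C$ with $\norm{[j(c_{lk})]}\le\norm{[c_{kl}]}$ for all matrices $[c_{kl}]$. For $a,b\in C^*$, define $(ab)(c)=\delta(c)(a,b)$ and $a^*(c)=\overline{a(jc)}$. We require
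\[ j\circ j=\mathrm{id},\qquad (ab)^*=b^*a^*,\qquad \norm{a^*a}=1\ \text{ whenever }\norm a=1 . \]
\end{definition}

These are the axioms of \cite{qcs}, written in terms of functionals. The second half of the next theorem is due to Effros and Ruan \cite{er-hopf}.

\begin{theorem}
\label{thm:coalg}
If $C$ is a vN-coalgebra, then $C^*$ is a vN-algebra with predual $C$, and its operator space structure is the canonical one. Conversely, the predual of a vN-algebra has a unique vN-coalgebra structure that induces the operations of the algebra.
\end{theorem}

Let $\HH$ and $\HH_\le$ be the categories of vN-algebras with normal CPU maps and with normal CPSU maps. A bounded map between vN-coalgebras is \emph{CPTP} (trace-preserving) if its adjoint is CPU, and \emph{CPTNI} (trace-non-increasing) if its adjoint is CPSU. These maps form categories $\SSS$ and $\SSS_\le$. Theorem~\ref{thm:coalg} gives the Heisenberg-Schr\"odinger dualities $\SSS\simeq\HH^{\mathrm{op}}$ and $\SSS_\le\simeq\HH_\le^{\mathrm{op}}$.

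\section{Quantum Coherence Spaces and their Categorical Properties}
\label{sec:qcs}

An object of $\QQ$ is a f.d.\ operator space $X$ with a set $S\subseteq\Ball(X)$ such that $S=S^{\diamond\diamond}$, where $S^\diamond=\{f\in\Ball(X^*)\mid f(s)=1\text{ for all }s\in S\}$. A morphism is a complete contraction that preserves these sets. We treat the matrix norms and the set $S$ as parts of one polarity.

Let $\Gamma=\{\bullet,1,2,\dots\}$ be the multiplicative monoid of positive integers with a new unit $\bullet$ adjoined. Its elements are called \emph{grades}, and we put $M_\bullet(V)=V$. A \emph{graded subset} $G$ of $V$ is a family of sets $G_g\subseteq M_g(V)$ for $g\in\Gamma$. The letters $n,m$ denote grades other than $\bullet$.

\begin{definition}[Poles]
There are three \emph{poles} $\pi\in\{\pc,\pt,\pp\}$. Each assigns a graded subset $\Pi(A)$ to every vN-algebra $A$:
\[
\begin{array}{l|c|c}
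\pi & \Pi_\bullet(A) & \Pi_n(A)\\ \hline
\pc\text{ (contractive)} & \{1\} & \Ball(M_n(A))\\
\pt\text{ (total)} & \{1\} & [0,1]_{M_n(A)}\\
\pp\text{ (partial)} & [0,1]_A & [0,1]_{M_n(A)}
\end{array}
\]
We fix a pole and write $\Pi_g$ for $\Pi_g(\C)$.
\end{definition}

The general theory uses three evident properties.
\begin{enumerate}
\item[($\Pi$1)] Each $\Pi_g$ is a closed set of contractions, invariant under unitary conjugation. In particular, the order of tensor factors is irrelevant.
\item[($\Pi$2)] $1\in\Pi_\bullet$ and $\Pi_g\otimes\Pi_h\subseteq\Pi_{gh}$.
\item[($\Pi$3)] If $a\in\Pi_{gh}$ and $\xi\in\C^g$ is a unit vector, then $(\xi^*\otimes1)a(\xi\otimes1)\in\Pi_{1\cdot h}$.
\end{enumerate}

\begin{definition}[Polar]
Let $(V,V')$ be a dual pair. The \emph{polar} of a graded subset $G$ of $V$ is given by
\[ G^\circ_h=\{y\in M_h(V')\mid \pair xy\in\Pi_{gh}\text{ for all }g\in\Gamma\text{ and }x\in G_g\}. \]
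Polars of graded subsets of $V'$ are defined symmetrically.
\end{definition}

\begin{definition}
\label{def:qcs}
A \emph{quantum coherence space} $X=(V,V',P,P')$ is a dual pair with graded subsets $P$ of $V$ and $P'$ of $V'$ such that:
\begin{enumerate}
\item $P'=P^\circ$ and $P=(P')^\circ$;
\item $P_1$ spans $V$ and $P'_1$ spans $V'$;
\item every series in $V$ whose finite subsums all lie in $P_1$ converges weakly in $V$, and likewise for $V'$ and $P_1'$.
\end{enumerate}
A sequence as in (3) is called \emph{summable}. A \emph{morphism} $X\to Y$ is a weakly continuous linear map $V_X\to V_Y$ that sends $P_g(X)$ into $P_g(Y)$ for every $g$. We write $\QQ_\pi$ for the resulting category.
\end{definition}

A \emph{form of grade $h$} on $X_1,\dots,X_r$ is a separately weakly continuous multilinear map $\varphi\colon V_{X_1}\times\dots\times V_{X_r}\to M_h$ such that
\[ \varphi(x_1,\dots,x_r)\in\Pi_{g_1\cdots g_rh}\qquad\text{whenever }x_i\in P_{g_i}(X_i)\text{ for all }i . \]
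We write $\Form_h(X_1,\dots,X_r)$ for the set of these.

\begin{theorem}
\label{thm:star}
For each pole, $\QQ_\pi$ is $*$-autonomous and has all small limits and colimits. Negation is $(V,V',P,P')^\perp=(V',V,P',P)$. The unit of both tensors is $\one=(\C,\C,\Pi,\Pi)$. The tensor satisfies $P'_h(X\otimes Y)=\Form_h(X,Y)$.
\end{theorem}

\begin{theorem}
\label{thm:conservative}
The category $\QQ$ is equivalent to the full subcategory of $\QQ_\pc$ on the f.d.\ objects. The inclusion preserves the $*$-autonomous structure and finite (co)products.
\end{theorem}

\begin{remark}
Infinite-dimensional objects are needed even when all atoms are f.d., because $\QQ$ has no exponential. There are infinitely many morphisms $\one\to\one\oplus\one$. Their promotions would be distinct group-like elements of the f.d.\ coalgebra $\oc(\one\oplus\one)$, and such elements are linearly independent.
\end{remark}

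\section{Heisenberg-Schr\"odinger Duality and Exponentials}
\label{sec:hs}

Let $(\HH_\pi,\SSS_\pi)$ denote $(\HH,\SSS)$ for $\pi\in\{\pc,\pt\}$ and $(\HH_\le,\SSS_\le)$ for $\pi=\pp$. For a vN-algebra $A$ and a vN-coalgebra $C$, put
\[ H(A)=(A,A_*,\Pi(A),\Pi(A)^\circ),\qquad S(C)=H(C^*)^\perp . \]

\begin{theorem}
\label{thm:embed}
For each pole, these assignments define fully faithful functors $H\colon\HH_\pi\to\QQ_\pi$ and $S\colon\SSS_\pi\to\QQ_\pi$ that act as the identity on maps. They are strong symmetric monoidal, with
\[ H(A)\parr H(B)\cong H(A\vtimes B),\qquad S(C)\otimes S(D)\cong S(C\ptimes D). \]
Moreover, $H$ sends arbitrary $\ell^\infty$-sums to products, and $S$ sends arbitrary $\ell^1$-sums to coproducts.
\end{theorem}

\begin{example}
Measuring the position of a particle on a line sends a trace-class operator on $L^2(\mathbb R)$ to a function in $L^1(\mathbb R)$. It is a morphism $S(B(L^2(\mathbb R))_*)\to S(L^1(\mathbb R))$ in all three categories. Algebras of types II and III are covered as well.
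\end{example}

Both of our exponentials come from the next proposition.

\begin{proposition}
\label{prop:exp}
Let $\KK$ be a small full subcategory of the commutative comonoids in $\QQ_\pi$ that contains $\one$ and is closed under $\otimes$. Then $\QQ_\pi$ has an exponential
\[ \oc_\KK X=\operatorname*{colim}_{K\in\KK,\ a\colon K\to X}K . \]
The colimit maps $\iota_a\colon K\to\oc_\KK X$ satisfy $\oc_\KK f\circ\iota_a=\iota_{f\circ a}$, and $\iota_a\circ u=\iota_{a\circ u}$ for every morphism $u$ of $\KK$.
\end{proposition}

The \emph{discrete exponential} $\bangd$ is the one generated by $\one$ alone. \emph{Positive formulas} are given by the grammar
\[ R::=\alpha\mid\one\mid 0\mid R\otimes R\mid R\oplus R\mid\oc F, \]
where $F$ is any formula of LL. Their negations are the \emph{negative formulas}.

\begin{theorem}
\label{thm:main}
For each pole, $(\QQ_\pi,\bangd)$ is a model of classical LL in which $\bangd X\cong S(\ell^1(P_\bullet(X)))$ for every object $X$. Interpret each positive atom by an arbitrary vN-coalgebra. Then every positive formula $R$ denotes $S(C_R)$ for a vN-coalgebra $C_R$, and $R^\perp$ denotes $H(C_R^*)$, up to isomorphism. For positive formulas $R$ and $R'$:
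\begin{enumerate}
\item the morphisms $R\to R'$ are exactly the CPTP maps $C_R\to C_{R'}$ if $\pi\in\{\pc,\pt\}$, and exactly the CPTNI maps if $\pi=\pp$;
\item the morphisms $R'^\perp\to R^\perp$ are exactly the normal CPU maps $C_{R'}^*\to C_R^*$ if $\pi\in\{\pc,\pt\}$, and exactly the normal CPSU maps if $\pi=\pp$.
\end{enumerate}
\end{theorem}

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|}
\hline
 & $\text{LL}_+$ & Schr\"odinger & $\text{LL}_-$ & Heisenberg\\ \hline
Systems & $R$ & $C$ & $R^\perp$ & $A=C^*$\\ \hline
Multiplicatives & $\otimes$ & $C\ptimes D$ & $\parr$ & $A\vtimes B$\\ \hline
Additives & $\oplus$ & $\ell^1$-sums & $\with$ & $\ell^\infty$-sums\\ \hline
Exponentials & $\bangd X$ & $\ell^1(P_\bullet(X))$ & $(\bangd X)^\perp$ & $\ell^\infty(P_\bullet(X))$\\ \hline
Maps in $\QQ_\pc$, $\QQ_\pt$ & $\vdash$ & CPTP & $\vdash$ & normal CPU\\ \hline
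Maps in $\QQ_\pp$ & $\vdash$ & CPTNI & $\vdash$ & normal CPSU\\ \hline
\end{tabular}
\caption{Polarised formulas and the two pictures, in any dimension.}
\label{fig:summary}
\end{figure}

\paragraph{Higher-Order Maps.} The poles $\pc$ and $\pt$ agree on the homsets of Theorem~\ref{thm:main}, but they differ once polarities are mixed.

\begin{example}
\label{ex:negative}
The matrix $\frac18\left[\begin{smallmatrix}-1&3\\3&3\end{smallmatrix}\right]$ defines a morphism $H(\C^2)\to S(\ell^1_2)$ of $\QQ_\pc$, and hence of $\QQ$ (see Appendix~\ref{app:higher}). Its type is $(\mathsf{bit}\multimap\one)\multimap\mathsf{bit}$, where $\mathsf{bit}=S(\ell^1_2)$. It sends $(1,0)$ to $(-\frac18,\frac38)$, so it is not positive.
\end{example}

\begin{theorem}
\label{thm:higher}
Let $\pi\in\{\pt,\pp\}$. Every object built from f.d.\ vN-(co)algebras by the connectives of MALL has a f.d.\ C*-algebra as its underlying space, in such a way that all morphisms between these objects are CP. In $\QQ_\pt$, writing $T_k$ for $S((M_k)_*)$, the morphisms $(T_a\multimap T_b)\to(T_c\multimap T_d)$ are exactly the deterministic quantum supermaps of \cite{cdp}.
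\end{theorem}

\section{General Recursion}
\label{sec:rec}

In this section $\pi=\pp$. For morphisms $f,g\colon X\to Y$, we write $f\le g$ if the linear map $g-f$ is a morphism. By Theorem~\ref{thm:embed}, this is the usual order on CPTNI and CPSU maps.

\begin{proposition}
\label{prop:cpo}
Each homset of $\QQ_\pp$ is an $\omega$-cpo with least element $0$, and suprema are pointwise weak limits. Composition, pairing and the connectives of MALL are continuous.
\end{proposition}

To make the exponential continuous as well, we add to $\KK$ a comonoid that contains an increasing chain of comonoid morphisms.

\begin{proposition}
\label{prop:E}
Let $E=H(\ell^\infty(\N))$, where $0\in\N$. Then $E\otimes E\cong H(\ell^\infty(\N^2))$, and $E$ is a commutative comonoid with counit $t\mapsto t_0$ and comultiplication $t\mapsto(t_{\max(i,j)})_{i,j}$.
\end{proposition}

The \emph{recursive exponential} $\bangr$ is $\oc_\KK$, where $\KK$ is generated by $\one$ and $E$ under $\otimes$.

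\begin{theorem}
\label{thm:rec}
The pair $(\QQ_\pp,\bangr)$ is a model of classical LL in which $\bangr$ is locally continuous. Every object $X$ has a least fixpoint operator $\bangr(\bangr X\multimap X)\to X$. Every locally continuous functor $T\colon\QQ_\pp^{\mathrm{op}}\times\QQ_\pp\to\QQ_\pp$ has a fixpoint $X\cong T(X,X)$. In particular, this applies to every functor built from constants and the connectives of LL.
\end{theorem}

Theorem~\ref{thm:embed} does not involve the exponential, so this model still contains all vN-(co)algebras with exactly their partial quantum operations. However, $\bangr\one$ is not a vN-coalgebra. This cannot be avoided by changing the exponential or the category.

\begin{theorem}
\label{thm:nogo}
Let $\mathbf C$ be a symmetric monoidal closed category with an exponential, and let $S\colon\SSS_\le\to\mathbf C$ be a fully faithful functor with $S(\C)\cong\one$. If $\oc\one\cong S(C)$ for some vN-coalgebra $C$, then there is $f\colon\oc\one\to\one$ such that $f\circ x^\oc\ne x$ for every $x\colon\one\to\one$. Hence $\mathbf C$ has no fixpoint operator $\oc(\oc\one\multimap\one)\to\one$.
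\end{theorem}

\section{Discussion and Future Work}
\label{sec:discussion}

The closest work is \cite{qcs}. Theorems~\ref{thm:star}, \ref{thm:conservative} and~\ref{thm:embed} recover its model and its embeddings, the latter as strong rather than strict monoidal functors. The use of trace preservation as a polarity comes from that paper, and so does the suggestion that matrix convexity \cite{ew} should handle partial maps. Our construction combines the orthogonality method of Hyland and Schalk \cite{hs} with separated Chu spaces \cite{barr-sep}. The Chu construction was applied to operator spaces in \cite{lz}, which already identifies $\parr$ with $\vtimes$ but does not have a full embedding of the quantum operations.

Presheaves give another route to higher-order quantum models \cite{mss}, and vN-algebras embed in presheaves over matrix algebras \cite{rsf}. Combined with the Chu construction, they give $*$-autonomous envelopes of monoidal categories in general; see \cite{hefford} and the references there. Our categories differ from such envelopes in that their morphisms are linear maps between dual pairs and their f.d.\ parts can be described concretely. Tsukada and Asada \cite{ta} obtain a model of classical LL with recursive types and a full abstraction theorem, starting from f.d.\ superoperators and countable sums. Theorem~\ref{thm:rec} covers all vN-algebras, but we make no claim of full abstraction. Complete positivity at higher order is also a feature of the f.d.\ causal models of \cite{sk}.

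The discrete exponential is the analogue of the one that Cho and Westerbaan use for the quantum lambda calculus \cite{cw}. They also prove that every duplicable vN-algebra is of the form $\ell^\infty(I)$ \cite{cw-dup}, which is close in spirit to Theorem~\ref{thm:nogo}. That theorem concerns fixpoints in the Kleisli category of $\oc$, and it does not decide whether their model supports call-by-value recursion. The idea of representing summable families by a comonoid structure on a countable product of copies of $\one$ is taken from Ehrhard and Walch \cite{ew1,ew2}.

Three questions remain open. We do not know whether the categories $\QQ_\pi$ have cofree commutative comonoids. We prove enrichment over $\omega$-cpos, which suffices for recursion, but not over continuous domains. Finally, we have not extended the Haagerup tensor to a connective on all of $\QQ_\pc$.

\begin{thebibliography}{99}
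\bibitem{barr} Barr, M.: $*$-Autonomous Categories. Lecture Notes in Mathematics 752, Springer (1979)
\bibitem{barr-sep} Barr, M.: The separated extensional Chu category. Theory Appl. Categ. 4 (1998)
\bibitem{benton} Benton, P.N.: A mixed linear and non-linear logic: proofs, terms and models. In: CSL (1994)
\bibitem{blm} Blecher, D.P., Le Merdy, C.: Operator Algebras and Their Modules. Oxford University Press (2004)
\bibitem{cdp} Chiribella, G., D'Ariano, G.M., Perinotti, P.: Transforming quantum operations: quantum supermaps. Europhys. Lett. 83, 30004 (2008)
\bibitem{cw} Cho, K., Westerbaan, A.: Von Neumann algebras form a model for the quantum lambda calculus. arXiv:1603.02133
\bibitem{cw-dup} Cho, K., Westerbaan, A.: Duplicable von Neumann algebras. arXiv:1903.02963
\bibitem{choi} Choi, M.D.: Completely positive linear maps on complex matrices. Linear Algebra Appl. 10 (1975)
\bibitem{pcoh} Danos, V., Ehrhard, T.: Probabilistic coherence spaces as a model of higher-order probabilistic computation. Inf. Comput. 209 (2011)
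\bibitem{diestel} Diestel, J.: Sequences and Series in Banach Spaces. Springer (1984)
\bibitem{er} Effros, E.G., Ruan, Z.J.: Operator Spaces. Oxford University Press (2000)
\bibitem{er-hopf} Effros, E.G., Ruan, Z.J.: Operator space tensor products and Hopf convolution algebras. J. Operator Theory 50 (2003)
\bibitem{ew} Effros, E.G., Winkler, S.: Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems. J. Funct. Anal. 144 (1997)
\bibitem{ew1} Ehrhard, T., Walch, A.: Coherent Taylor expansion as a bimonad. arXiv:2310.01907
\bibitem{ew2} Ehrhard, T., Walch, A.: Coherent differentiation with a monoid of degrees: derivatives, Taylor expansion, finite differences\dots\ arXiv:2610.29874
\bibitem{girard} Girard, J.Y.: Linear logic. Theor. Comput. Sci. 50 (1987)
\bibitem{tract} Girard, J.Y.: Between logic and quantic: a tract. In: Linear Logic in Computer Science. Cambridge University Press (2004)
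\bibitem{hefford} Hefford, J.: Operator spaces as a localisation. arXiv:2612.13655
\bibitem{hermida} Hermida, C.: Representable multicategories. Adv. Math. 151 (2000)
\bibitem{hs} Hyland, M., Schalk, A.: Glueing and orthogonality for models of linear logic. Theor. Comput. Sci. 294 (2003)
\bibitem{imkelly} Im, G.B., Kelly, G.M.: A universal property of the convolution monoidal structure. J. Pure Appl. Algebra 43 (1986)
\bibitem{qcs} Li, T., Zamdzhiev, V.: Quantum coherence spaces revisited: a von Neumann (co)algebraic approach. arXiv preprint (January 2026)
\bibitem{lz} Lindenhovius, B., Zamdzhiev, V.: Operator spaces, linear logic and the Heisenberg-Schr\"odinger duality of quantum theory. arXiv:2505.06069
\bibitem{mss} Malherbe, O., Scott, P., Selinger, P.: Presheaf models of quantum computation: an outline. arXiv:1302.5652
\bibitem{mellies} Melli\`es, P.A.: Categorical semantics of linear logic. Panoramas et Synth\`eses 27 (2009)
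\bibitem{rsf} Rennela, M., Staton, S., Furber, R.: Infinite-dimensionality in quantum foundations: W*-algebras as presheaves over matrix algebras. arXiv:1701.00662
\bibitem{selinger} Selinger, P.: Towards a semantics for higher-order quantum computation. In: QPL (2004)
\bibitem{sk} Simmons, W., Kissinger, A.: Higher-order causal theories are models of BV-logic. arXiv:2205.11219
\bibitem{sp} Smyth, M.B., Plotkin, G.D.: The category-theoretic solution of recursive domain equations. SIAM J. Comput. 11 (1982)
\bibitem{takesaki} Takesaki, M.: Theory of Operator Algebras I. Springer (1979)
\bibitem{ta} Tsukada, T., Asada, K.: Enriched presheaf model of Quantum FPC. arXiv:2311.03117
\end{thebibliography}

\appendix

\section{Proofs Related to von Neumann Coalgebras}

\begin{proof}[of Theorem~\ref{thm:coalg}]
Let $C\neq0$ be a vN-coalgebra and let $A=C^*$. The comonoid laws say that the product on $A$ is associative with unit $\varepsilon$. Transposing the complete contraction $\delta\colon C\to(A\otimes_hA)^*$ shows that the product is a complete contraction $A\otimes_hA\to A$. So $A$ is a Banach algebra with an involution and a unit of norm one. Rescaling the last axiom gives $\norm{a^*a}=\norm a^2$. Thus $A$ is a C*-algebra, and by (B1) it is a vN-algebra with predual $C$.

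By the Blecher--Ruan--Sinclair theorem \cite[Thm.~2.3.2]{blm}, an operator space with such a product and unit has a unital completely isometric homomorphism into some $B(K)$. A contractive homomorphism between C*-algebras is a $*$-homomorphism \cite[Prop.~1.2.4]{blm}. Hence the matrix norms of $A$ are the canonical ones. Those of $C$ are inherited from $C^{**}=A^*$, so they are canonical too.

Conversely, let $A$ be a vN-algebra. Its product is separately normal and completely contractive on $A\otimes_hA$. So $\delta(\omega)(a,b)=\omega(ab)$ defines a complete contraction $A_*\to A_*\ehtimes A_*$. Put $\varepsilon(\omega)=\omega(1)$ and $j(\omega)(a)=\overline{\omega(a^*)}$. If $[\omega_{kl}]$ represents $\varphi\colon A\to M_n$, then $[j(\omega_{lk})]$ represents $a\mapsto\varphi(a^*)^*$, which has the same cb-norm. The remaining axioms restate those of $A$. The three formulas are forced by Definition~\ref{def:coalg}, which gives uniqueness. \qed
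\end{proof}

\section{The Categories $\QQ_\pi$}
\label{app:cat}

We use the following observations without further comment.
\begin{itemize}
\item A polar set $R$ is weakly closed, by ($\Pi$1). By ($\Pi$3), the compressions of elements of $R_g$ lie in $R_1$. So $R_\bullet\subseteq R_1$, and the entries of elements of $R$ lie in the span of $R_1$.
\item If all finite subsums of a complex sequence $(\lambda_k)$ lie in the unit disc, then $\sum_k|\lambda_k|\le4$. So pairing a summable sequence with any vector of the other space gives an absolutely convergent series.
\item $\Form_h(X)=P'_h(X)$. Fixing one argument of a form at an element of $P_g$ gives a form in the other arguments, with the grade multiplied by $g$. Compressions of forms are forms of grade $1$.
\item Morphisms $X\to Y$ correspond to elements of $\Form_\bullet(X,Y^\perp)$. Hence transposition makes $(\cdot)^\perp$ a contravariant involution.
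\end{itemize}

\subsection{A Completion Lemma}

A \emph{presentation} $(U,G,F)$ consists of a vector space $U$, a graded subset $G$ whose entries span $U$, and a subspace $F\subseteq U^\#$, subject to the condition ($\sigma$) below. Put
\[ Q_h=\{f\in M_h(F)\mid\pair xf\in\Pi_{gh}\text{ for all }g\text{ and }x\in G_g\}. \]
If all finite subsums of a sequence $(f_k)$ lie in $Q_1$, then $\sum_kf_k$ converges pointwise on $U$. Indeed, $U$ is spanned by compressions of elements of $G$, and on these the subsums take values in $\Pi_1$. The condition is:
\begin{enumerate}
\item[($\sigma$)] every such pointwise sum belongs to $F$.
\end{enumerate}

Let $V'$ be the span of $Q_1$. The compressions of elements of $Q_h$ lie in $Q_1$, so $Q$ is a graded subset of $V'$. Let $j\colon U\to(V')^\#$ be evaluation, and let $R$ be the polar of $Q$ in $(V')^\#$. Let $V$ be the least subspace of $(V')^\#$ that contains $j(U)$ and contains the pointwise sum of each sequence in $V$ whose finite subsums lie in $R_1$. Put $P_g=R_g\cap M_g(V)$.

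\begin{lemma}
\label{lem:completion}
The tuple $\widehat X=(V,V',P,Q)$ is a quantum coherence space, and $j(G)\subseteq P$. For objects $Z_1,\dots,Z_r$, composition with $j$ is a bijection from $\Form_h(\widehat X,Z_1,\dots,Z_r)$ onto the set of multilinear maps $\psi\colon U\times V_{Z_1}\times\dots\times V_{Z_r}\to M_h$ such that:
\begin{enumerate}
\item[(a)] as functions of the first argument, the entries of $\psi$ belong to $F$;
\item[(b)] $\psi$ is weakly continuous in each of the other arguments;
\item[(c)] $\psi(x,w_1,\dots,w_r)\in\Pi_{gg_1\cdots g_rh}$ for $x\in G_g$ and $w_i\in P_{g_i}(Z_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Polarity and spanning.} The pairing is nondegenerate because $V\subseteq(V')^\#$ and $j(U)$ separates $V'$. By definition, $P=Q^\circ$ and $j(G)\subseteq P$. These give $Q\subseteq P^\circ$ and $P^\circ\subseteq Q$ respectively. The span of $P_1$ contains $j(U)$. It is closed under the sums that define $V$, since each of them lies in $P_1$. So it equals $V$.

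\emph{Completeness.} The space $V$ is complete by construction. Let $(f_k)$ be summable in $V'$. By ($\sigma$) and ($\Pi$1), its pointwise sum $f$ on $U$ lies in $Q_1$. We must show that the subspace
\[ V_0=\Big\{z\in V\ \Big|\ \pair zf=\sum_k\pair z{f_k}\Big\} \]
is all of $V$. It contains $j(U)$. Let $z$ be the sum of a summable sequence $(z_l)$ in $V_0$, and put $a_l=(\pair{z_l}{f_k})_k$. Every finite subsum of $(z_l)$ lies in $P_1$, so every finite subsum of $(a_l)$ has $\ell^1$-norm at most $4$. By (B2), $\sum_la_l$ converges in $\ell^1$. Its coordinates are $\pair z{f_k}$. Summing coordinates is continuous on $\ell^1$, so
\[ \sum_k\pair z{f_k}=\sum_l\sum_k\pair{z_l}{f_k}=\sum_l\pair{z_l}f=\pair zf . \]
Thus $z\in V_0$, and $V_0=V$ by minimality.

\emph{The bijection.} Restricting a form along $j$ gives a map with (a)--(c). Restriction is injective because $V'\subseteq U^\#$. Conversely, let $\psi$ satisfy (a)--(c). For $w_i\in P_{g_i}(Z_i)$, conditions (a) and (c) give $\psi(-,\vec w)\in Q_{g_1\cdots g_rh}$. By multilinearity, $\psi(-,\vec w)$ has entries in $V'$ for all $\vec w$. Define $\varphi(z,\vec w)=\pair z{\psi(-,\vec w)}$. This map extends $\psi$ and is weakly continuous in $z$. It takes values in the pole because $P=Q^\circ$.

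It remains to prove continuity in $w_i$. By linearity and polarisation, we may fix $w_m\in P_1(Z_m)$ for $m\ne i$ and a unit vector $\xi\in\C^h$, and consider the functional
\[ T(z)=\xi^*\varphi(z,w_1,\dots,w_{i-1},-,w_{i+1},\dots,w_r)\,\xi \]
on $V_{Z_i}$. The subspace $V_1=\{z\mid T(z)\in V'_{Z_i}\}$ contains $j(U)$ by (b). If $z\in V_1\cap P_1$, then $T(z)\in P_1'(Z_i)$. So if $(z_l)$ is a summable sequence in $V_1$ with sum $z$, then $(T(z_l))$ is summable in $Z_i^\perp$. Its pointwise sum is $T(z)$, which therefore lies in $V'_{Z_i}$. Hence $V_1=V$. \qed
\end{proof}

\subsection{Models of MALL}

\begin{proof}[of Theorem~\ref{thm:star}]
\emph{Tensor.} Take $U=V_X\odot V_Y$. Let $G_k$ consist of the matrices $x\otimes y$ with $x\in P_g(X)$, $y\in P_h(Y)$ and $gh=k$. Let $F$ be the space of separately weakly continuous bilinear forms. Then $Q_h=\Form_h(X,Y)$. To check ($\sigma$), let $(\varphi_k)$ have its finite subsums in $Q_1$. For $x\in P_1(X)$, the sequence $(\varphi_k(x,-))$ is summable in $Y^\perp$, so its sum is weakly continuous. Linearity in $x$ and symmetry give ($\sigma$). Let $X\otimes Y$ be the resulting object. Lemma~\ref{lem:completion} says that composition with $(x,y)\mapsto j(x\otimes y)$ is a bijection
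\begin{equation}
\label{eq:tensor}
\Form_h(X\otimes Y,\vec Z)\cong\Form_h(X,Y,\vec Z).
\end{equation}
By ($\Pi$2), $\Pi^\circ=\Pi$, so $\one$ is a self-dual object. Also by ($\Pi$2), evaluation at $1$ is a bijection $\Form_h(\one,\vec Z)\cong\Form_h(\vec Z)$.

The elements of $\Form_\bullet(X_1,\dots,X_r,Y^\perp)$ are the separately weakly continuous multilinear maps into $V_Y$ that send $P_{g_1}(X_1)\times\dots\times P_{g_r}(X_r)$ into $P_{g_1\cdots g_r}(Y)$. These maps are closed under composition and permutation of arguments, so they form a symmetric multicategory. The two bijections above show that it is representable. Hence $(\otimes,\one)$ is a symmetric monoidal structure \cite{hermida}, whose structure maps act in the usual way on elementary tensors. By \eqref{eq:tensor} there are natural bijections
\[ \QQ_\pi(X\otimes Y,Z^\perp)\cong\Form_\bullet(X,Y,Z)\cong\QQ_\pi(X,(Y\otimes Z)^\perp). \]
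So $\QQ_\pi$ is $*$-autonomous \cite{barr}.

\emph{Colimits.} Given a small diagram $(X_i)$, let $U$ be the colimit of the vector spaces $V_{X_i}$. Let $G$ be the union of the images of the sets $P(X_i)$. Let $F$ consist of the functionals whose restriction to each $V_{X_i}$ lies in $V'_{X_i}$. Condition ($\sigma$) follows from the completeness of each $V_{X_i}'$. Lemma~\ref{lem:completion} identifies $\Form_\bullet(\widehat X,Y^\perp)$ with the compatible families of elements of $\Form_\bullet(X_i,Y^\perp)$, that is, with the cocones into $Y$. So $\widehat X$ is the colimit. Limits follow by duality. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:conservative}]
Send $(X,S)$ to the dual pair $(X,X^*)$ with
\[ P_n=\Ball(M_n(X)),\quad P_\bullet=S,\quad P'_n=\Ball(M_n(X^*)),\quad P'_\bullet=S^\diamond . \]
Since $S\subseteq P_1$, the polar of $P$ in grade $n$ is the set of complete contractions $X\to M_n$, which is $P'_n$. In grade $\bullet$ it is $S^\diamond$. The same holds on the other side, because $X^{**}=X$ and $S^{\diamond\diamond}=S$. Completeness is automatic in finite dimensions. The two notions of morphism coincide, so we have a fully faithful functor.

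Conversely, let $(V,V',P,P')$ be a f.d.\ object of $\QQ_\pc$. For $x\in M_n(V)$ put
\[ \norm x_n=\sup\{\norm{\pair xy}\mid m\ge1,\ y\in P'_m\}. \]
By condition (2) of Definition~\ref{def:qcs}, these are finite norms. They are induced by an embedding of $V$ in a product of matrix algebras, so they form an operator space structure. Since $P'_\bullet\subseteq P'_1$, their unit balls are the sets $P_n$. Condition (1) now says that the $P'_n$ are the dual balls, that $P'_\bullet=P_\bullet^\diamond$, and that $P_\bullet=P_\bullet^{\diamond\diamond}$. So the object comes from $\QQ$.

Negation and the unit are clearly preserved. The forms of grade $n$ on $(X,S)$ and $(Y,R)$ are the jointly completely contractive bilinear maps into $M_n$. They form the unit ball of $M_n((X\ptimes Y)^*)$ \cite[\S7.1]{er}. The forms of grade $\bullet$ are the elements of $(S\otimes R)^\diamond$. So the tensor is $(X\ptimes Y,(S\otimes R)^{\diamond\diamond})$, as in $\QQ$. Finite colimits of f.d.\ objects are f.d.\ by construction. Hence finite coproducts are preserved, and so are finite products by duality. \qed
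\end{proof}

\section{Proofs Related to the Heisenberg-Schr\"odinger Duality}

\subsection{The Embeddings}

\begin{lemma}
\label{lem:HA}
$H(A)$ is an object of $\QQ_\pi$. The set $\Pi(A)^\circ_n$ consists of the normal complete contractions $A\to M_n$ if $\pi=\pc$, and of the normal CPSU maps $A\to M_n$ otherwise. The set $\Pi(A)^\circ_\bullet$ consists of the normal states if $\pi\in\{\pc,\pt\}$, and equals $\Pi(A)_1^\circ$ if $\pi=\pp$.
\end{lemma}

\begin{proof}
The descriptions follow by unfolding the polar and using (B5). Represent $A$ on a Hilbert space $K$. For each isometry $v\colon\C^m\to K$, the map $c_v(a)=v^*av$ lies in $\Pi(A)^\circ_m$. Let $a\in\Pi(A)^{\circ\circ}_n$. Then $(1\otimes v)^*a(1\otimes v)\in\Pi_{nm}$ for all $v$, so $a\in\Pi_n(A)$. For $\pi=\pp$ this also covers grade $\bullet$. For the other poles, every normal state takes the value $1$ on $a\in\Pi(A)^{\circ\circ}_\bullet$, so $a=1$.

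The spanning conditions are standard. The sum of a summable sequence in $A$ is a bounded functional on $A_*$, hence an element of $A$. A summable sequence in $A_*$ has a sum by (B2). \qed
\end{proof}

\begin{lemma}
\label{lem:recognise}
Let $(U,G,F)$ be a presentation, $A$ a vN-algebra and $u\colon U\to A_*$ a linear map. Suppose that:
\begin{enumerate}
\item[(i)] the map $a\mapsto\pair{u(-)}a$ sends $\Pi_h(A)$ onto $Q_h$ for each $h$;
\item[(ii)] $A_*$ is spanned by sums of absolutely convergent series of positive elements of $u(U)$.
\end{enumerate}
Then there is an isomorphism $\widehat X\cong S(A_*)$ that takes $j$ to $u$.
\end{lemma}

\begin{proof}
By (ii), $u(U)$ is dense, so the map in (i) is injective on $A$. It therefore identifies $(A,\Pi(A))$ with $(V',Q)$. Now $V$ and $A_*$ are both subspaces of $A^\#$, and $j=u$. By Lemma~\ref{lem:HA}, $A_*$ is closed under the sums that define $V$, so $V\subseteq A_*$. After rescaling, each series in (ii) has its finite subsums in $\Pi(A)_1^\circ$. So $A_*\subseteq V$. \qed
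\end{proof}

\begin{proof}[of Theorem~\ref{thm:embed}]
\emph{Fullness.} A morphism $H(A)\to H(B)$ is a normal map that sends $\Pi(A)$ into $\Pi(B)$. For $\pi=\pp$ this says that it is CPSU, and for $\pi=\pt$ that it is CPU. For $\pi=\pc$ it says that the map is unital and completely contractive, which means CPU by (B5). So $H$ is fully faithful, and so is $S$ by duality.

\emph{Coproducts.} The coproduct of the objects $S((A_i)_*)$ is presented on the algebraic direct sum of the preduals. Here $Q_h=\prod_i\Pi_h(A_i)=\Pi_h(A)$, where $A$ is the $\ell^\infty$-sum of the $A_i$. A positive element of $A_*$ is the absolutely convergent sum of its components. So Lemma~\ref{lem:recognise} applies. Products follow by duality.

\emph{Tensor.} We apply Lemma~\ref{lem:recognise} to the presentation of $S(A_*)\otimes S(B_*)$ and the canonical map $u\colon A_*\odot B_*\to(A\vtimes B)_*$. The argument for (i) adapts the proof of \cite[Thm.~7.2.4]{er} to the three poles. Represent $A$ on $K$ and $B$ on $L$ with infinite multiplicity.

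Let $T\in\Pi_h(A\vtimes B)$. The bilinear map $(\omega,\omega')\mapsto(\omega\otimes\omega')(T)$ is separately weakly continuous, because the slices of $T$ have entries in $A$ and in $B$. If $x\in\Pi(A)^\circ_g$ and $y\in\Pi(B)^\circ_k$, then $x\otimes y\in\Pi(A\vtimes B)^\circ_{gk}$ by (B4) and Lemma~\ref{lem:HA}. So $T$ defines a form of grade $h$.

Conversely, let $\varphi$ be a form of grade $h$. Define a sesquilinear form on $K\odot L\odot\C^h$ by
\[ (\xi\otimes\zeta\otimes\alpha,\ \eta\otimes\theta\otimes\beta)\ \mapsto\ \big(\varphi(\omega_{\xi,\eta},\omega_{\zeta,\theta})\,\alpha\,\big|\,\beta\big). \]
For isometries $v\colon\C^n\to K$ and $w\colon\C^m\to L$, its matrix on $v\C^n\otimes w\C^m\otimes\C^h$ is $\varphi(c_v,c_w)\in\Pi_{nmh}$. Every vector of $K\odot L\odot\C^h$ lies in such a subspace. So the form is given by an operator $T\in\Pi_{1\cdot h}(B(K\otimes L))$. For $a'\in A'$ we have $\omega_{a'\xi,\eta}=\omega_{\xi,a'^*\eta}$ on $A$. Hence the entries of $T$ commute with $A'\otimes1$, and likewise with $1\otimes B'$. By (B3), they lie in $A\vtimes B$ and $T$ induces $\varphi$. If $h=\bullet$ and $\pi\in\{\pc,\pt\}$, then every product of normal states takes the value $1$ on $T$, so $T=1$. In all cases $T\in\Pi_h(A\vtimes B)$, which proves (i).

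For (ii), every normal functional on $A\vtimes B$ is $\omega_{\xi,\eta}$ for some $\xi,\eta\in K\otimes L$, by (B3). Write $\xi=\sum_k\xi_k$ and $\eta=\sum_l\eta_l$ as absolutely convergent series with nonzero terms in $K\odot L$. For each pair $(k,l)$, rescale $\xi_k$ and $\eta_l$ to have equal norms and polarise. This gives
\[ \omega_{\xi_k,\eta_l}=\frac14\sum_{s=0}^3i^s\,\omega_{\zeta_{kls},\zeta_{kls}},\qquad\zeta_{kls}\in K\odot L,\quad\norm{\zeta_{kls}}^2\le4\norm{\xi_k}\norm{\eta_l}. \]
Each $\omega_{\zeta_{kls},\zeta_{kls}}$ is a positive element of $u(A_*\odot B_*)$. For fixed $s$, their sum over $k$ and $l$ converges absolutely. This proves (ii).

By (B4), we obtain an isomorphism $S(A_*)\otimes S(B_*)\cong S(A_*\ptimes B_*)$ that fixes elementary tensors. A morphism out of a tensor is determined by its values on these, so naturality and the coherence diagrams follow. Also $S(\C)=\one$. The statement for $H$ is dual. \qed
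\end{proof}

\subsection{Exponentials}

\begin{proof}[of Proposition~\ref{prop:exp}]
The tensor of commutative comonoids is their categorical product. So $\KK$ is cartesian, and the forgetful functor $J\colon\KK\to\QQ_\pi$ is strong symmetric monoidal. The category $\QQ_\pi$ is cocomplete, and its tensor preserves colimits in each argument. By \cite{imkelly}, $J$ extends to a cocontinuous strong symmetric monoidal functor $L\colon[\KK^{\mathrm{op}},\mathbf{Set}]\to\QQ_\pi$, where presheaves carry the Day convolution. Since $\KK$ is cartesian, this convolution is the cartesian product, and presheaves are cartesian closed. The right adjoint of $L$ is $NX=\QQ_\pi(J-,X)$. The stated colimit and equations are the usual description of $LN$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Theorem~\ref{thm:star} and Proposition~\ref{prop:exp} give a model of LL. The only comonoid endomorphism of $\one$ is the identity. So $\bangd X$ is the coproduct of copies of $\one$ indexed by $\QQ_\pi(\one,X)\cong P_\bullet(X)$. By Theorem~\ref{thm:embed}, this is $S(\ell^1(P_\bullet(X)))$. The same theorem shows that the essential image of $S$ contains $\one$ and $0$ and is closed under $\otimes$ and $\oplus$. By induction it contains the interpretation of every positive formula. The remaining claims follow from $S(C)^\perp=H(C^*)$ and the full faithfulness of $S$ and $H$. \qed
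\end{proof}

\subsection{Higher-Order Maps}
\label{app:higher}

\begin{proof}[of Example~\ref{ex:negative}]
Let $(r_{ij})_{i,j\in\{0,1\}}$ be the given matrix. We show that $\varphi(a,b)=\sum r_{ij}a_ib_j$ is a form of grade $\bullet$ on $H(\C^2),H(\C^2)$. Clearly $\varphi(1,1)=1$. We also need $\norm{\sum r_{ij}a_i\otimes b_j}\le1$ for contractions $a_i\in M_n$ and $b_j\in M_m$. By convexity we may assume that these are unitary. Multiplying by $a_0^*\otimes b_0^*$, we may assume that $a_0$ and $b_0$ are identities. The unitaries $a_1\otimes1$ and $1\otimes b_1$ commute. So it suffices to show that $|{-1}+3z+3w+3zw|\le8$ for $|z|=|w|=1$. With $c=\operatorname{Re}z$, the Cauchy--Schwarz inequality gives
\[ |3z-1|+3|1+z|=\sqrt{10-6c}+\sqrt3\,\sqrt{6+6c}\le\sqrt4\,\sqrt{16}=8 . \]
This proves the bound. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:higher}]
Let $B$ be a finite direct sum of matrix algebras. Say that $X$ is \emph{of type $B$} if $V_X$ is identified with $B$ so that $\bigcup_{\lambda>0}\lambda P_n(X)=M_n(B)_+$ for all $n$. A morphism between such objects preserves these cones, so it is CP. The object $H(B)$ is of type $B$. Binary products preserve the property, because $P_n(X\with Y)=P_n(X)\times P_n(Y)$ and these sets are closed under scaling by $[0,1]$.

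Let $X_i$ be of type $B_i$ for $1\le i\le r$, where $r\in\{1,2\}$, and let $B=\bigotimes_iB_i$. View a linear map $\varphi\colon B\to M_n$ as a multilinear map. Each of its entries is a linear combination of products of functionals from the sets $P_1'(X_i)$. So $\norm{\varphi(\vec x)}$ is bounded over all $x_i\in P(X_i)$, uniformly in the grades. Hence $\varphi$ is a positive multiple of a form of grade $n$ iff $\varphi(\vec x)\ge0$ for all positive matrices $x_i$ over $B_i$.

This condition holds if $\varphi$ is CP. Conversely, take $x_i$ to be the matrix of matrix units of a block of $B_i$. The condition then shows that the Choi matrix $\sum_e\varphi(e)\otimes e\in M_n(B)$ is positive, where $e$ ranges over the matrix units of $B$. By Choi's theorem \cite{choi}, positivity of this matrix is equivalent to $\varphi$ being CP. Identifying functionals with their Choi matrices, we conclude that $X_1^\perp$ is of type $B_1$ and that $(X_1\otimes X_2)^\perp$ is of type $B_1\otimes B_2$. The first claim follows by induction and De Morgan duality.

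Under these identifications, an element of $T_a\multimap T_b$ is represented by its Choi matrix, up to a global transpose that does not affect the complete positivity of supermaps. For $\pi=\pt$, the set $P_\bullet(T_a\multimap T_b)$ consists of the channels. So a morphism $(T_a\multimap T_b)\to(T_c\multimap T_d)$ is CP on Choi matrices and sends channels to channels. This is the definition of a deterministic supermap. Conversely, by \cite{cdp}, every deterministic supermap has the form $\Phi\mapsto\Lambda_2\circ(\Phi\otimes\mathrm{id})\circ\Lambda_1$ for channels $\Lambda_1\colon T_c\to T_a\otimes T_m$ and $\Lambda_2\colon T_b\otimes T_m\to T_d$. This is a morphism by Theorem~\ref{thm:embed} and monoidal closure. \qed
\end{proof}

\section{Proofs Related to Recursion}

Here $\pi=\pp$, so the grades $\bullet$ and $1$ carry the same sets. We use the following \emph{domination principle}. Suppose that a separately weakly continuous multilinear map takes positive values on arguments from the sets $P$, and that these values are bounded above by those of a form. Then it is itself a form.

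\begin{proof}[of Proposition~\ref{prop:cpo}]
By domination, $f\le g$ iff $\pair{(g-f)x}y\ge0$ for all $x\in P(X)$ and $y\in P'(Y)$. So $\le$ is a partial order with least element $0$. Let $(f_k)$ be an increasing sequence. By domination, $f_0,\,f_1-f_0,\,f_2-f_1,\dots$ is summable in $(X\otimes Y^\perp)^\perp$. Hence $(f_k)$ converges pointwise weakly to a morphism. The inequalities that define $\le$ pass to limits, so this morphism is the supremum. Composition and transposition are linear in each argument and preserve pointwise weak limits in each argument. So they are continuous.

Suppose that the domain $\widehat X$ is given by a presentation $(U,G,F)$. We claim:
\begin{enumerate}
\item[($*$)] $f\le g$ iff $\pair{(g-f)j(x)}y\ge0$ for all $x\in G$ and $y\in P'(Y)$. An increasing sequence has supremum $f$ iff it converges weakly to $f$ on $j(U)$.
\end{enumerate}
For the first statement, the condition gives $0\le\pair{j(x)}{(g-f)^ty}\le\pair{j(x)}{g^ty}\le1$. So $(g-f)^ty\in Q$, and $g-f$ is a morphism. The second statement holds because a morphism is determined by its values on $j(U)$.

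Applied to coproducts, ($*$) shows that copairing and $\oplus$ are continuous. For tensors, we use ($*$), the identity $(f'\otimes g-f\otimes g)(x\otimes y)=(f'-f)x\otimes gy$, and the separate weak continuity of $(x,y)\mapsto x\otimes y$. Pairing and the other connectives follow by duality. \qed
\end{proof}

For a countable set $I$, let $E_I=H(\ell^\infty(I))$, and let $e_i$ denote the unit vectors.

\begin{lemma}
\label{lem:families}
The map $\varphi\mapsto(\varphi(e_i,-))_{i\in I}$ is a bijection from $\Form_\bullet(E_I,\vec Z)$ onto the set of $I$-indexed families whose finite subsums lie in $\Form_\bullet(\vec Z)$. Its inverse is given by $\varphi(t,\vec w)=\sum_it_i\varphi_i(\vec w)$.
\end{lemma}

\begin{proof}
The indicator of a finite set lies in $P_\bullet(E_I)$, so a form gives such a family. Weak* continuity in $t$ gives the formula. Conversely, let $(\varphi_i)$ be such a family. Then $(\varphi_i(\vec w))_i\in\ell^1(I)$ for all $\vec w$, so the formula defines a map that is weak* continuous in $t$. Fix $t\in[0,1]^I$ and $w_m\in P_1(Z_m)$ for $m\ne l$. As functionals of $w_l$, the maps $t_i\varphi_i$ form a summable family in $Z_l^\perp$. So $\varphi$ is weakly continuous in $w_l$, and by linearity this holds for all values of the other arguments. Finally, for $t\in P_g(E_I)$ and $w_m\in P(Z_m)$ we have
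\[ 0\le\sum_it_i\otimes\varphi_i(\vec w)\le1\otimes\sum_i\varphi_i(\vec w)\le1 . \]
So $\varphi$ is a form. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:E}]
The bilinear map $(t,t')\mapsto(t_it'_j)_{i,j}$ is separately weak* continuous and preserves the sets $P$. So it induces a morphism $E_I\otimes E_J\to E_{I\times J}$. Two applications of Lemma~\ref{lem:families} identify $\Form_\bullet(E_I,E_J,Z)$ with the $(I\times J)$-indexed families whose sums over finite rectangles are forms. By domination, all finite subsums of such a family are forms. So these are the same families that describe $\Form_\bullet(E_{I\times J},Z)$. By the Yoneda lemma, the morphism is invertible.

A function $I\to J$ induces a morphism $E_J\to E_I$ by precomposition. We therefore have a contravariant strong symmetric monoidal functor $I\mapsto E_I$ on countable sets. It sends the commutative monoid $(\N,\max,0)$ to the stated comonoid. \qed
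\end{proof}

\begin{proof}[of Theorem~\ref{thm:rec}]
Theorem~\ref{thm:star} and Proposition~\ref{prop:exp} give a model of LL. For $k\in\N\cup\{\infty\}$, let $\chi_k\colon\one\to E$ be given by the indicator of $\{i\mid i\le k\}$. We have $\chi_k(0)=1$ and $\chi_k(\max(i,j))=\chi_k(i)\chi_k(j)$. So each $\chi_k$ is a comonoid morphism. The sequence $(\chi_k)_{k\in\N}$ increases to $\chi_\infty$.

Let $K\in\KK$, and let $a_0\le a_1\le\cdots$ be morphisms $K\to X$ with supremum $a_\infty$. Apply Lemma~\ref{lem:families} to the family $a_0,\,a_1-a_0,\,a_2-a_1,\dots$. It gives a morphism $a\colon E\otimes K\to X$ with $a\circ(\chi_k\otimes K)=a_k$ for all $k\le\infty$. Since $\chi_k\otimes K\colon K\to E\otimes K$ is a morphism of $\KK$, we have
\[ \iota_{a_k}=\iota_a\circ(\chi_k\otimes K). \]
By Proposition~\ref{prop:cpo}, the sequence $(\iota_{a_k})$ increases to $\iota_{a_\infty}$.

Now let $(f_k)$ be a sequence of morphisms $X\to Y$ that increases to $f$. For every $b\colon K\to X$, the previous paragraph shows that $\bangr f_k\circ\iota_b=\iota_{f_k\circ b}$ increases to $\iota_{f\circ b}=\bangr f\circ\iota_b$. The colimit $\bangr X$ is presented by the images of the sets $P(K)$ under the maps $\iota_b$. So by ($*$), $\bangr f_k$ increases to $\bangr f$. Thus $\bangr$ is locally continuous.

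It follows that composition and pairing are continuous in the Kleisli category, which is cartesian closed. Let $D=\bangr X\multimap X$. The map $Y\mapsto\mathrm{ev}\circ\langle\mathrm{id},Y\rangle$ on Kleisli morphisms $D\to X$ is a continuous endomap of a pointed $\omega$-cpo. Its least fixed point is the required fixpoint operator.

Finally, $\QQ_\pp$ is enriched over pointed $\omega$-cpos, its composition is strict, and it has a terminal object and limits of $\omega^{\mathrm{op}}$-chains. By Smyth and Plotkin \cite{sp}, every locally continuous functor of mixed variance on such a category has a fixpoint. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:nogo}]
Let $A=C^*$. By full faithfulness, we may identify $\mathbf C(\one,\one)$ with $[0,1]$ and $\mathbf C(\oc\one,\one)$ with $[0,1]_A$. Each $x^\oc$ is then a normal positive functional $\omega_x$ of norm at most one, and composition is evaluation. The counit $w\in[0,1]_A$ of the comonoid $\oc\one$ satisfies $\omega_x(w)=1$, so $\omega_x(1)=1$. The dereliction $d\in[0,1]_A$ satisfies $\omega_x(d)=x$. Hence $b=1-d$ is a morphism $\oc\one\to\one$ with $\omega_x(b)=1-x$.

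Let $b_n$ be the composite of the $n$-fold comultiplication $\oc\one\to(\oc\one)^{\otimes n}$ with $b^{\otimes n}$. The map $x^\oc$ is a comonoid morphism, and in a monoidal category the tensor of scalars is their composite. So $\omega_x(b_n)=(1-x)^n$. The set $[0,1]_A$ is weak* compact, so $(b_n)$ has a cluster point $f\in[0,1]_A$. Then $\omega_0(f)=1$, and $\omega_x(f)=0$ for $x>0$. Thus $f\circ x^\oc\ne x$ for every $x$. A fixpoint operator, applied to the promotion of the name of $f$, would give some $x$ with $f\circ x^\oc=x$. \qed
\end{proof}

\end{document}
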